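\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repmain}{Theorem~\ref{thm:main}}
\newtheorem*{repfull}{Theorem~\ref{thm:full}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{rank_+}
\DeclareMathOperator{\ec}{xc}
\DeclareMathOperator{\ic}{ic}

\title{\bf Random polytopes as sections\\ of higher-dimensional polytopes}
\author{Claude}
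\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the extension complexity of the convex hull of $n$ random points on the sphere in $\RR^d$ has a phase transition when $d$ is of order $\log n$. It is $n^{1/2+o(1)}$ for $d=o(\log n)$, and it is $n^{1-o(1)}$ precisely when $d/\log n\to\infty$. It remains $o(n)$ for $d=o(\log^2 n)$, but equals $(1-o(1))n$ once $d/\log^3n\to\infty$. This leads to polytopes of dimension $O(\log^4 n)$ with $n$ vertices and extension complexity exactly~$n$, and thus to nonnegative matrices with $n$ rows, rank $O(\log^4 n)$ and nonnegative rank~$n$.
\end{abstract}

\section{Introduction}

A polytope $P$ is a \emph{section} of a polytope $Q$ if some affine subspace meets $Q$ exactly in~$P$. Following Padrol and Pfeifle~\cite{PP}, we write $\ic(P)$ for the \emph{intersection complexity} of~$P$, the least number of vertices of such a~$Q$. By polarity~\cite[Proposition~2.8]{GPT}, it equals the \emph{extension complexity} $\ec(P)$, the least number of facets of a polytope that projects onto~$P$. It therefore measures the size of the smallest linear program that describes~$P$.

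If $P$ has $n$ vertices then $\ic(P)\le n$, and if $P$ is generic then a count of parameters gives $\ic(P)=\Omega(\sqrt n)$ \cite{FRT,Padrol}. A basic problem is to decide which of these two bounds describes a typical polytope. The first guess was the larger one: Beasley and Laffey~\cite{BL} conjectured that the value $n$ is attained already by polygons. This fails for heptagons~\cite{PP,Shitov1}, and Shitov later bounded the complexity of all $n$-gons by $147n^{2/3}$~\cite{Shitov2}. Kwan, Sauermann and Zhao~\cite{KSZ} then proved that in every \emph{fixed} dimension a random polytope has complexity $\Theta(\sqrt n)$. They also constructed special polytopes of dimension $n^{o(1)}$ and complexity $n^{1-o(1)}$.

For random polytopes of growing dimension, the lower bounds that we know of all come from counting~\cite{LRT,Padrol}, and do not exceed $n^{1/2+o(1)}$ when the dimension is $n^{o(1)}$. We show that counting gives the right exponent below dimension $\log n$, and that the trivial bound gives the right exponent above it.

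\begin{repmain}
Let $P$ be the convex hull of $n$ independent uniform points on the unit sphere of~$\RR^d$, where $d=d(n)\ge2$. With high probability:
\begin{enumerate}
\item[(i)] $\ic(P)=n^{1/2+o(1)}$ if $d=o(\log n)$;
\item[(ii)] $\ic(P)\le n^{1-\Omega(1)}$ if $d=O(\log n)$, and $\ic(P)=n^{1-o(1)}$ if $d=\omega(\log n)$;
\item[(iii)] $\ic(P)=o(n)$ if $d=o(\log^2n)$, and $\ic(P)=\Omega(n/\log^7n)$ if $d\ge10^6\log^2n$;
\item[(iv)] $\ic(P)=(1-o(1))\,n$ if $d=\omega(\log^3n)$.
\end{enumerate}
\end{repmain}

In polar form, part (iv) says that a linear program with $n$ random constraints and polylogarithmically many variables cannot be shortened even by one percent, however many auxiliary variables are allowed.

The polytopes of large complexity in~\cite{KSZ} owe it to their vertex--facet incidences. A random polytope is simplicial, and our proofs make no use of incidences. We evaluate an extension on a Gaussian family of valid inequalities. This attaches a measure on $\RR^d$ to each vertex of~$Q$, and we compare the low-order moments of these measures with the vertices of~$P$. In the other direction, we share vertices of $Q$ among different parts of~$P$, as in~\cite{KSZ,Shitov2}. This alone does not suffice beyond dimension $\log n$, where all vertices are nearly orthogonal, and we combine it with a second construction.

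Part (iv) also yields polytopes for which not a single vertex can be saved. In the earlier examples known to us (see \cite{FKPT,Padrol}), the dimension is at least a power of~$n$.

\begin{repfull}
For every $n\ge2$ there is a polytope $P$ of dimension $O(\log^4n)$ with $n$ vertices and $\ic(P)=n$.
\end{repfull}

These results can also be read as statements about matrices. The \emph{nonnegative rank} $\pr(M)$ of a nonnegative matrix $M$ is the least number of nonnegative rank-one matrices that add up to~$M$. Yannakakis~\cite{Yannakakis} identified $\ec(P)$ with the nonnegative rank of the slack matrix of~$P$, whose usual rank is $\dim P+1$. Thus full nonnegative rank, which is impossible for rank~$3$ and $n\ge7$ rows~\cite{PP,Shitov1}, does occur for polylogarithmic rank.

\begin{corollary}
For every $n\ge 2$ there is a nonnegative matrix $M$ with $n$ rows and rank $O(\log^4n)$ such that $\pr(M)=n$.
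\end{corollary}

\subsection{Notation and standard facts}

Logarithms are natural, and $L:=\log n$. We always assume that $n$ is larger than a suitable absolute constant, and we have not optimized any constants. \emph{With high probability} means with probability tending to $1$ as $n\to\infty$.

Let $\gamma$ be the standard Gaussian measure on $\RR^d$, and $\sigma$ the uniform probability measure on the unit sphere. We take independent samples $g_1,\dots,g_n$ from $\gamma$ and put
\[
x_i:=g_i/|g_i|,\qquad P:=\conv\{x_1,\dots,x_n\}.
\]
If $d\ge10^7L$, then by Gaussian concentration we have, with high probability,
\begin{equation}\label{eq:norms}
\tfrac12\sqrt d\le|g_i|\le2\sqrt d\qquad\text{for all } i.
\end{equation}

A finite family of nonnegative vectors \emph{generates} a set $\cS$ if the cone it spans contains~$\cS$. The least size of such a family is denoted $\pr(\cS)$. The \emph{slack vectors} of $P$ form the set
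\[
\cS(P):=\{(f(x_1),\dots,f(x_n))\mid f\text{ is affine and } f\ge0\text{ on }P\},
\]
and $\cS_T(P)$ is the set of their restrictions to $T\subseteq[n]=\{1,\dots,n\}$. By the Farkas Lemma, $\cS(P)$ is the cone spanned by the slack vectors of the facets. Yannakakis' theorem thus reads
\[
\ic(P)=\pr(\cS(P)).
\]
This holds for the vertices of any polytope, and repeating some $x_i$ does not change the right-hand side.

We use the relative Vapnik--Chervonenkis inequalities in the following form.

\begin{lemma}\label{lem:vc}
Draw $n$ independent points from a probability measure $\mu$ on $\RR^d$. Let $k\ge1$ and $V=\binom{d+k}{k}$. With probability at least $1-2/n$, for every set $S=\{p>0\}$ or $S=\{p\ge0\}$, where $p$ is a polynomial of degree at most~$k$, the number $N(S)$ of points in $S$ satisfies
\[
\tfrac12n\mu(S)-10VL\le N(S)\le2n\mu(S)+10VL.
\]
\end{lemma}
\begin{proof}
These sets cut out at most $2(2n+1)^V$ subsets of any $2n$ points. Put $\Delta=\log(8n(2n+1)^V)\le\frac52VL$. By~\cite[Theorem~5.1]{BBL}, with probability at least $1-2/n$ all of them satisfy $n\mu(S)-N(S)\le2\sqrt{n\mu(S)\Delta}$ and $N(S)-n\mu(S)\le2\sqrt{N(S)\Delta}$. Now use $2\sqrt{a\Delta}\le a/2+2\Delta$.
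\end{proof}

Finally, for a unit vector $u$ and $0<t<1$ we have the usual estimates for caps (compare~\cite[Lecture~2]{Ball}):
\begin{gather}
\tfrac1{2d}(1-t^2)^{(d-1)/2}\le\sigma\{x\mid\sprod xu\ge t\}\le e^{-dt^2/2},\label{eq:cap}\\
(t/5)^{d-1}\le\sigma\{x\mid |x-u|\le t\}\le t^{d-1}.\label{eq:smallcap}
\end{gather}
Both lower bounds hold because a cap has larger area than its base.

\section{The intersection complexity in low dimension}

We start with the range $d=o(\log n)$. The argument is essentially that of Kwan, Sauermann and Zhao~\cite{KSZ}, arranged so that the loss in $d$ is only exponential. It also shows, in a simple setting, how generators are shared in the next section.

\begin{lemma}\label{lem:net}
Let $E\subseteq\RR^m$ be a linear subspace of dimension~$k$. The positive vectors of $E$ whose entries differ by a factor of at most $6$ are generated by $29^k$ vectors.
\end{lemma}
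\begin{proof}
Let $B$ be the unit ball of $E$ in the maximum norm, and take a $\frac12$-net of $7B$ with at most $29^k$ points. Scale the given vector $s$ so that its entries lie in $[1,6]$. The set $N_s$ of net points in $s+B$ consists of nonnegative vectors, and $s+\frac12B\subseteq\conv(N_s)+\frac12B$. Comparing support functions gives $s\in\conv(N_s)$.
\end{proof}

\begin{proposition}\label{prop:low}
If $2\le d\le L/40$, then $\sqrt n\le\ic(P)\le3000^d\sqrt n$ with high probability.
\end{proposition}
\begin{proof}
For the lower bound we argue as in~\cite{FRT}. Let $P=Q\cap\RR^d$, where $Q\subset\RR^{r-1}$ has $r$ vertices. The coordinates of the $x_i$ lie in the field generated by the $r(r-1)$ coordinates of the vertices of~$Q$. Almost surely the first coordinates of the $x_i$ are algebraically independent, so $r^2\ge n$.

For the upper bound let $\delta=n^{-1/(2d-2)}\le e^{-20}$. By~\eqref{eq:smallcap} and Lemma~\ref{lem:vc}, we may assume that every point of the sphere has between $1$ and $3\sqrt n$ vertices within distance~$\delta$. Choose a maximal $\delta$-separated set of \emph{centers} on the sphere, and group the vertices into \emph{patches} according to a nearest center. By~\eqref{eq:smallcap} there are at most $10^d\sqrt n$ centers, and we can greedily color them with $205^d$ colors so that centers of equal color are more than $20\delta$ apart. We discard empty patches and repeat points so that every patch $A$ consists of $m=\lfloor3\sqrt n\rfloor$ points $x_{A,1},\dots,x_{A,m}$.

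Up to scaling, the slack of a facet is given on the sphere by $f(x)=|x-u|^2-\theta^2$, where $u$ is its outer unit normal and $0\le\theta\le\delta$. We generate this vector separately on the patches of each color. On a patch whose center is at distance $\Delta>3\delta$ from~$u$,
\begin{equation}\label{eq:range}
(\Delta-\delta)^2-\delta^2\le f\le(\Delta+\delta)^2,
\end{equation}
and these bounds differ by a factor less than~$6$. If all patches of our color are of this kind, we apply Lemma~\ref{lem:net} to each of them, with $E$ the space of affine functions on the patch.

Otherwise one patch $A$ has $\Delta\le3\delta$, so that $f\le16\delta^2$ on~$A$, and all other patches of our color have $\Delta>17\delta$. Let $\chi_j$ be the indicator vector of the $j$th points of the patches of this color. Then $f$ is the sum of:
\begin{itemize}
\item the vector $\sum_jf(x_{A,j})\chi_j$;
\item the vector that vanishes on $A$ and has entry $32\delta^2-f(x_{A,j})$ at $x_{B,j}$ for all $B\ne A$;
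\item for each $B\ne A$, the restriction of $f-32\delta^2$ to $B$.
\end{itemize}
The second vector, restricted to its support, has entries in $[16\delta^2,32\delta^2]$ and lies in a space of dimension at most $d+1$ that depends only on~$A$. So Lemma~\ref{lem:net} applies to it. By~\eqref{eq:range} it also applies to the vectors of the third kind. In total we use at most $205^dm+2\cdot29^{d+1}10^d\sqrt n\le3000^d\sqrt n$ generators.
\end{proof}

\section{The complexity in intermediate dimension}

In this section we save a factor $\exp(\Omega(L^2/d))$ when $d$ lies between $L$ and~$L^2$. Lemma~\ref{lem:net} is now too expensive, and we proceed in two steps. First we generate slack vectors that are bounded away from zero. Then we reduce arbitrary slack vectors to these.

\subsection{Inequalities that hold with a margin}

\begin{lemma}\label{lem:margin}
Let $v_1,\dots,v_m\in\RR^d$ be unit vectors, let $R>0$ and $\tau\ge2$, and let $K\ge1$ be an integer. The vectors $(h-\sprod{v_j}{y})_{j\in[m]}$ with
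\[
|y|\le R\qquad\text{and}\qquad h\ge\max_j\sprod{v_j}{y}+\frac R\tau\big(\sqrt{2\log K}+4\big)
\]
are generated by $\lceil m/K\rceil+O\big(d\,(d^2+\log m)\log(\tau d)\,e^{\tau^2}\big)$ vectors.
\end{lemma}
\begin{proof}
Split $[m]$ into $\lceil m/K\rceil$ groups of size at most $K$, and let $G(j)$ be the group of~$j$. The support function $h_G(z)=\max_{j\in G}\sprod{v_j}{z}$ of a group is sublinear and $1$-Lipschitz. Our generators are the indicator vectors of the groups, together with the nonnegative vectors
\[
w_z:=\big(h_{G(j)}(z)-\sprod{v_j}{z}\big)_{j\in[m]}
\]
for $z$ in a finite set $Z\subset\RR^d$. Put $\eta=R/\tau$. We will choose $Z$ so that for each $y$ with $|y|\le R$ there are $\lambda_z\ge0$ with
\begin{equation}\label{eq:codebook}
y=\sum_z\lambda_zz,\qquad\sum_z\lambda_zh_G(z)\le h_G(y)+\eta\big(\sqrt{2\log K}+4\big)\quad\text{for all }G.
\end{equation}
This suffices, because the difference between $(h-\sprod{v_j}{y})_j$ and $\sum_z\lambda_zw_z$ is then, on each group~$G$, the constant $h-\sum_z\lambda_zh_G(z)\ge0$.

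Fix $y_0$ with $0<|y_0|\le R$, and let $u=y_0/|y_0|$ and $N=\lceil10d^2+2\log(10m)\rceil$. In a sequence of independent standard Gaussian vectors, let $\xi_1,\dots,\xi_N$ be the first $N$ terms with $\sprod{\xi}{u}\ge\tau$. Each term qualifies with probability at least $e^{-\tau^2}$. By Markov's inequality, with probability at least $0.9$ all $\xi_l$ occur among the first $\lceil10Ne^{\tau^2}\rceil$ terms, which we call a \emph{batch}. Consider the positive multiples
\[
z_l:=\theta_l\xi_l=y_0+\theta_l\xi_l',\qquad\theta_l:=\frac{|y_0|}{\sprod{\xi_l}{u}}\le\eta .
\]
Here the $\xi'_l$ are independent standard Gaussian vectors in $u^\perp$. They are independent of the~$\theta_l$, on which we condition.

The average $\bar z$ of the $z_l$ satisfies $\mathbb E|\bar z-y_0|^2\le\eta^2d/N\le\eta^2/(10d)$. Moreover, $\frac1N\sum_l\theta_lh_G(\xi_l')$ has mean at most $\eta\sqrt{2\log K}$ and is an $(\eta/\sqrt N)$-Lipschitz function of $(\xi'_1,\dots,\xi_N')$. By Gaussian concentration, it exceeds its mean by $\eta$ with probability at most $e^{-N/2}\le1/(10m)$. So with probability at least $0.7$, all $\xi_l$ lie in the batch and
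\begin{equation}\label{eq:batch}
|\bar z-y_0|\le\frac{\eta}{\sqrt d},\qquad\frac1N\sum_lh_G(z_l)\le h_G(y_0)+\eta\big(\sqrt{2\log K}+1\big)\quad\text{for all }G.
\end{equation}

Now take an $(\eta/\sqrt d)$-net of the ball of radius $R$ that consists of at most $(3\tau\sqrt d)^d$ nonzero points. Since $0.3<1/e$, a union bound provides $\lceil d\log(3\tau\sqrt d)\rceil$ batches such that every net point $y_0$ satisfies~\eqref{eq:batch} for one of them. Let $Z$ consist of these batches and the coordinate vectors $\pm e_1,\dots,\pm e_d$.

Given $y$, choose a net point $y_0$ with $|y-y_0|\le\eta/\sqrt d$. Then $\|y-\bar z\|_1\le2\eta$, so $y-\bar z$ is a nonnegative combination of the $\pm e_i$ of total weight at most~$2\eta$. As $h_G(\pm e_i)\le1$ and $h_G(y_0)\le h_G(y)+\eta$, we obtain~\eqref{eq:codebook} from~\eqref{eq:batch}.
\end{proof}

\subsection{Removing the margin}

\begin{proposition}\label{prop:mid}
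If $1000L\le d\le(L/400)^2$, then with probability at least $1-2/n$,
\[
\ic(P)\le4n\exp\Big(-\frac{L^2}{20000\,d}\Big).
\]
\end{proposition}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:vc} for $\mu=\sigma$ and $k=1$, and let $t=\sqrt{1.9L/d}$. By~\eqref{eq:cap}, each cap $\{\sprod xu\ge t\}$ has measure at least $n^{-0.96}$, and hence contains a vertex. So the slack of every facet can be written as $s(x)=1-\sprod xy$ with $|y|\le1/t\le R:=\sqrt{d/L}$. The points of the sphere with $s(x)<0.05$ lie in a cap $\{\sprod xu\ge0.95t\}$, which has measure at most $n^{-0.857}$. It contains at most $\frac12n^{0.15}$ vertices.

Choose a prime $q$ between $n^{1/3}$ and $2n^{1/3}$, and let $m=\lceil n/q^2\rceil$. Using each vertex once or twice, distribute the vertices arbitrarily into $q^2$ patches $A=\{x_{A,1},\dots,x_{A,m}\}$. We identify the patches with the points of the affine plane~$\FF_q^2$. Fix $J=\lfloor n^{0.16}\rfloor$ directions in this plane; by a \emph{line} we mean a line in one of these directions. With $M=1+R\sqrt d$, we use three kinds of generators.
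\begin{enumerate}
\item For each line $\ell$ and each $j\in[m]$, the indicator vector $\chi_{\ell,j}$ of the points $x_{B,j}$ with $B\in\ell$.
\item For each line $\ell$, each $A\in\ell$ and each $z=\pm R\sqrt d\,e_i$, the vector $u_{A,\ell}(z)$ with entry $M-1+\sprod{x_{A,j}}{z}\ge0$ at $x_{B,j}$ for $B\in\ell\setminus\{A\}$ and $j\in[m]$, and with zeros elsewhere.
\item For each patch, the generators of Lemma~\ref{lem:margin}, with $\tau=\frac12\sqrt L$ and $K=\lfloor\exp(L^2/(20000d))\rfloor$.
\end{enumerate}
There are $Jqm+2dJq^2\le n^{0.83}$ generators of the first two kinds, and at most $2n/K+n^{0.92}$ of the third. Since $1000\le K\le n^{0.01}$, the total is within the claimed bound.

Fix a facet with slack $s$. Call a patch \emph{near} if it contains a point with $s<0.05$, and \emph{far} otherwise. At most $n^{0.15}$ patches are near. So for each near patch~$A$, the set $\mathcal L_A$ of lines through $A$ that contain no other near patch has at least $J/2$ elements.

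The point $y$ lies in the convex hull of the points $\pm R\sqrt d\,e_i$, and $u_{A,\ell}(z)$ depends affinely on~$z$. Therefore
\[
v_{A,\ell}:=\sum_js(x_{A,j})\chi_{\ell,j}+u_{A,\ell}(y)
\]
is a nonnegative combination of generators. It equals $s$ on $A$, equals $M$ on the other patches of~$\ell$, and vanishes elsewhere. Let
\[
v:=\sum_{A\text{ near}}\frac1{|\mathcal L_A|}\sum_{\ell\in\mathcal L_A}v_{A,\ell}.
\]
Then $v=s$ on every near patch. Two patches share at most one line, so on a far patch $B$ the vector $v$ is a constant $\theta_B\le2Mn^{0.15}/J\le0.01$.

It remains to generate $s-v=(1-\theta_B)-\sprod xy$ on each far patch~$B$. There we have $\sprod xy\le0.95$, and
\[
\frac R\tau\big(\sqrt{2\log K}+4\big)\le\frac{2\sqrt d}L\Big(\frac{L}{100\sqrt d}+4\Big)\le0.04 .
\]
Hence Lemma~\ref{lem:margin} applies with $h=1-\theta_B\ge0.99$.
\end{proof}

Together with Proposition~\ref{prop:low}, this gives an upper bound in all dimensions.

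\begin{theorem}\label{thm:upper}
There are absolute constants $c,C>0$ such that for all $d\ge2$, with high probability,
\[
\ic(P)\le C\,n^{1-c\min\{1,\,(\log n)/d\}}.
\]
\end{theorem}
\begin{proof}
For $d\ge(L/400)^2$ this follows from $\ic(P)\le n$. In view of Propositions~\ref{prop:low} and~\ref{prop:mid}, only the range $L/40\le d\le1000L$ remains. Split the vertices into groups of size $n'=\lfloor e^{d/2000}\rfloor$, leaving fewer than $n'\le\sqrt n$ of them over. Proposition~\ref{prop:mid} applies to each group. For an absolute constant $0<c'<\frac12$, it shows that the convex hull of a group has complexity at most $4n'n^{-c'}$, except with probability $n^{-c'}$. Intersection complexity is subadditive under convex hulls of unions~\cite[Section~4]{PP}. So the expectation of $\ic(P)$ is at most $5n^{1-c'}+\sqrt n$, and we conclude by Markov's inequality.
\end{proof}

\section{The complexity in high dimension}

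We now prove three lower bounds. All of them start from the same decomposition of a Gaussian measure. They use its first moments, its second moments, and its higher moments, respectively, and each reaches lower dimensions than the one before.

\subsection{Gaussian inequalities}

Put $H=6\sqrt L$ and
\[
\Omega:=\{y\in\RR^d\mid|\sprod{x_i}{y}|\le H\text{ for all }i\in[n]\},\qquad\varphi_i(y):=1-\frac{\sprod{x_i}{y}}H .
\]
The set $\Omega$ is centrally symmetric, and $\gamma(\RR^d\setminus\Omega)\le2ne^{-H^2/2}=2n^{-17}$. For $y\in\Omega$, the vector $(\varphi_i(y))_i$ belongs to $\cS(P)$ and has entries in $[0,2]$.

\begin{lemma}\label{lem:decomposition}
If $T\subseteq[n]$ and $\pr(\cS_T(P))\le r$, then there are numbers $a_{ij}\in[0,1]$ and measurable functions $b_1,\dots,b_r\colon\RR^d\to[0,2]$ such that
\begin{equation}\label{eq:decomposition}
\varphi_i\one_\Omega=\sum_{j=1}^ra_{ij}b_j\qquad\text{for all }i\in T.
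\end{equation}
The masses $m_j:=\int b_j\,d\gamma$ satisfy $\sum_ja_{ij}m_j\le1$ for all $i\in T$.
\end{lemma}
\begin{proof}
Scale each generator $(a_{ij})_{i\in T}$ to have largest entry~$1$. For $y\in\Omega$, let $b_j(y)$ be the coefficients in a representation of $(\varphi_i(y))_{i\in T}$, and put $b_j=0$ outside~$\Omega$. This can be done measurably, because the cone spanned by the generators is a finite union of simplicial cones spanned by some of them. The scaling forces $b_j\le2$. By the symmetry of $\Omega$, the integral of~\eqref{eq:decomposition} is $\gamma(\Omega)\le1$.
\end{proof}

\subsection{First moments}

A polytope with $r$ vertices that has $P$ as a section may depend on about $r^2$ parameters. This is why counting stops at~$\sqrt n$. The next lemma replaces it by $r$ short vectors in the space of $P$ itself.

\begin{lemma}\label{lem:hull}
If $\pr(\cS_T(P))\le r\le n$, then there are $z_1,\dots,z_r\in\RR^d$ of norm at most $18L$ such that every $x_i$ with $i\in T$ lies within distance $n^{-1/2}$ of $\conv\{0,z_1,\dots,z_r\}$.
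\end{lemma}
\begin{proof}
For $m_j>0$, let $\beta_j$ be the barycenter of the probability measure $b_j\gamma/m_j$; put $\beta_j=0$ otherwise. Multiply~\eqref{eq:decomposition} by $-Hy$ and integrate. As $\Omega$ is symmetric, we get
\[
x_i-\int_{\RR^d\setminus\Omega}\sprod{x_i}{y}\,y\,d\gamma=\sum_ja_{ij}m_j(-H\beta_j).
\]
By Cauchy--Schwarz, applied in each unit direction, the integral has norm at most $(6n^{-17})^{1/2}$, and $|m_j\beta_j|\le\|b_j\|_{L^2(\gamma)}\le\sqrt{2m_j}$. So the terms with $m_j<n^{-4}$ contribute at most $\sqrt2H/n$ in total. We put $z_j=0$ for them.

For the other terms, Jensen's inequality gives
\[
e^{|\beta_j|^2}\le\frac1{m_j}\int e^{\sprod{\beta_j}{y}}b_j\,d\gamma\le2n^4e^{|\beta_j|^2/2}.
\]
Thus $|\beta_j|\le3\sqrt L$, and we take $z_j=-H\beta_j$. The claim follows because $\sum_ja_{ij}m_j\le1$.
\end{proof}

We combine this with Maurey's sampling argument~\cite{Pisier} and a union bound in the style of Gluskin (compare~\cite{LRT}).

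\begin{proposition}\label{prop:first}
Let $\delta=1000\sqrt{L^3/d}$. With high probability,
\[
\pr(\cS_T(P))\ge(1-\delta)|T|\qquad\text{for every }T\subseteq[n].
\]
In particular, $\ic(P)\ge(1-\delta)n$.
\end{proposition}
\begin{proof}
We may assume that $\delta<1$, and that $d\le n$, as otherwise $P$ is almost surely a simplex. Suppose that~\eqref{eq:norms} holds and that the claim fails for a set $T$ of size~$m$. Apply Lemma~\ref{lem:hull} with $r=\lfloor(1-\delta)m\rfloor$. For $i\in T$, the point $g_i/(2\sqrt d)$ lies on the segment $[0,x_i]$, so it is also within distance $n^{-1/2}\le0.01\sqrt\delta$ of $\conv\{0,z_1,\dots,z_r\}$.

Let $s=\lceil(200L)^2/\delta\rceil$. Any point of this convex hull is the mean of a distribution on $\{0,z_1,\dots,z_r\}$. The average of $s$ independent samples from it has mean squared error at most $(18L)^2/s$, so some such average has error at most $0.09\sqrt\delta$.

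Let $G$ be the $m\times d$ matrix with rows $g_i$ for $i\in T$, and $Z$ the $r\times d$ matrix with rows~$z_j$. We have found an $m\times r$ matrix $W$, recording the frequencies of the samples, for which the Frobenius norm satisfies
\[
\|G-2\sqrt d\,WZ\|^2\le0.04\,\delta dm .
\]
If $\Pi$ is the orthogonal projection of $\RR^m$ onto the orthogonal complement of the column space of~$W$, then $\Pi W=0$, and therefore
\begin{equation}\label{eq:small}
\|\Pi G\|^2\le0.04\,\delta dm .
\end{equation}

The matrix $Z$ has disappeared from~\eqref{eq:small}, and $W$ belongs to a fixed list of at most $(r+1)^{sm}\le n^{sm}$ matrices. For fixed $T$ and $W$, the left-hand side is a $\chi^2$ variable with $N\ge(m-r)d\ge\delta dm$ degrees of freedom. Such a variable is below $N/2$ with probability at most $e^{-N/16}$. Our choice of $\delta$ gives $(s+2)L\le\delta d/16$. Hence the probability that~\eqref{eq:small} holds for some $T$ and $W$ is at most
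\[
\sum_{m\ge1}n^mn^{sm}e^{-\delta dm/16}\le\sum_{m\ge1}n^{-m}=o(1).\qedhere
\]
\end{proof}

\subsection{Second moments}

In the two remaining bounds, we assign to each generator a set of measure at most $1/n$ that is defined by a polynomial of low degree. We show that these sets cover all $n$ sample points. The sets depend on the sample, but Lemma~\ref{lem:vc} holds for all of them simultaneously, and so each contains few points.

\begin{proposition}\label{prop:second}
If $d\ge10^6L^2$, then $\ic(P)\ge n/(11d^2L)$ with high probability.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:decomposition} with $T=[n]$ and $r=\ic(P)\le n$. Let $\mu$ be $\gamma$ conditioned on the event $|y|^2\ge d$, which has probability at least~$\frac14$. The density of $\mu$ is at most $4(2\pi e)^{-d/2}$. Since $|y|^2$ has variance $2d$ under $\gamma$, we have $\int|y|^2d\mu\le d+6\sqrt d$. By rotational symmetry, $\int\sprod xy^2d\mu\le1+6/\sqrt d$ for every unit vector~$x$.

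Let $w_j=\int b_j\,d\mu$, and call $j$ \emph{heavy} if $w_j\ge n^{-2}$. For heavy $j$, let $C_j$ be the covariance matrix of the probability measure $b_j\mu/w_j$, and put
\[
S_j:=\{x\in\RR^d\mid\sprod{x}{C_jx}\le1-0.01/L\}.
\]

We first show that these ellipsoids are small. The density of $b_j\mu/w_j$ is at most $8n^2(2\pi e)^{-d/2}$, so its differential entropy is at least $\frac d2\log(2\pi e)-\log(8n^2)$. It is also at most $\frac12\log((2\pi e)^d\det C_j)$, the entropy of a Gaussian with the same covariance. Hence $(\det C_j)^{-1/2}\le8n^2$. As $S_j$ contains the segments from the origin to all its points, $\sigma(S_j)$ is at most the ratio between the volumes of $S_j$ and the unit ball. That is,
\[
\sigma(S_j)\le(1-0.01/L)^{d/2}(\det C_j)^{-1/2}\le1/n .
\]

Next we show that they cover the vertices. Fix $i$ and write $t=\sprod{x_i}{y}$. A variance is at most the mean squared distance to any constant, so~\eqref{eq:decomposition} gives
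\begin{align*}
\sum_{j\text{ heavy}}a_{ij}w_j\sprod{x_i}{C_jx_i}
&\le\int_\Omega\Big(t+\frac1H\Big)^2\Big(1-\frac tH\Big)d\mu
=\int_\Omega\Big(t^2\Big(1-\frac2{H^2}\Big)+\frac1{H^2}\Big)d\mu\\
&\le1+\frac6{\sqrt d}-\frac1{H^2}\le1-\frac{0.02}L ,
\end{align*}
where the odd powers of $t$ cancel by symmetry. On the other hand, $\sum_ja_{ij}w_j=\mu(\Omega)\ge1-8n^{-17}$, so the heavy indices have total weight at least $1-2/n$. It follows that $x_i\in S_j$ for some heavy~$j$.

By Lemma~\ref{lem:vc} with $k=2$, with high probability each $S_j$ contains at most $2+10\binom{d+2}2L\le11d^2L$ vertices.
\end{proof}

\subsection{Higher moments}

To reach dimension $L$ we use a low-degree approximation of the functions~$b_j$. Approximations of this kind were used for linear programming lower bounds by Chan, Lee, Raghavendra and Steurer~\cite{CLRS}, and hypercontractivity was used for such bounds by Fawzi~\cite{Fawzi}.

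We recall some Gaussian analysis from~\cite[Chapters~4 and~5]{Janson}. All norms refer to~$\gamma$. Let $h_\alpha$ be the orthonormal Hermite polynomials on $\RR^d$, and let $b^{(l)}$ be the orthogonal projection of $b\in L^2(\gamma)$ onto the span of those of degree $|\alpha|=l$.
\begin{itemize}
\item If $b\ge0$ and $0\le\rho\le1$, then $\sum_l\rho^lb^{(l)}\ge0$ almost everywhere.
\item For $q\ge2$ and $1/q+1/q'=1$, hypercontractivity and its dual form give
\begin{equation}\label{eq:hyper}
\|b^{(l)}\|_q\le(q-1)^{l/2}\|b^{(l)}\|_2\le(q-1)^l\|b\|_{q'}.
\end{equation}
\item For $0\le t<1$ and $g\in\RR^d$, Mehler's formula gives
\begin{equation}\label{eq:mehler}
\sum_\alpha t^{|\alpha|}h_\alpha(g)^2=(1-t^2)^{-d/2}\exp\Big(\frac{t|g|^2}{1+t}\Big).
\end{equation}
\end{itemize}

In this subsection $d\ge10^7L$, and we define
\[
\rho:=\frac{8H}{\sqrt d}=48\sqrt{L/d}\le\frac1{60},\qquad k:=\lceil8\rho L\rceil,\qquad Ub:=\sum_{l\le k}\rho^lb^{(l)} .
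\]
Thus $Ub$ is a polynomial of degree at most $k$ that depends linearly on~$b$. The next two lemmas say that $U$ preserves nonnegativity approximately and at almost all points, but not at the sample points.

\begin{lemma}\label{lem:positive}
If $0\le b\le2$ and $m=\int b\,d\gamma$, then $\gamma\{Ub<-(m+1/n)\}\le1/n$.
\end{lemma}
\begin{proof}
Let $q=1/(4\rho)$, so that $q\ge2$ and $kq\ge2L$. We have
\[
\|b\|_{q'}\le2^{1/q}m^{1-1/q}\le(2n)^{1/q}(m+1/n).
\]
By~\eqref{eq:hyper}, the tail $F=\sum_{l>k}\rho^lb^{(l)}$ satisfies $\|F\|_q\le4^{-k}(2n)^{1/q}(m+1/n)$. Since $Ub+F\ge0$ almost everywhere, Markov's inequality yields
\[
\gamma\{Ub<-(m+1/n)\}\le\gamma\{|F|>m+1/n\}\le2n\,4^{-kq}\le1/n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:negative}
If \eqref{eq:norms} holds, then $U(\varphi_i\one_\Omega)(g_i)<-2$ for every~$i$.
\end{lemma}
\begin{proof}
As $\varphi_i$ is affine and $k\ge1$, we have $U\varphi_i(g_i)=1-\rho|g_i|/H\le-3$. The difference $\psi=\varphi_i-\varphi_i\one_\Omega$ satisfies
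\[
\|\psi\|_2\le\|\varphi_i\|_4\,(2n^{-17})^{1/4}\le3n^{-17/4}.
\]
Let $t=L/d$, so that $\rho^2=48^2t$. At $g=g_i$, the right-hand side of~\eqref{eq:mehler} is at most $\exp(t^2d+4td)\le n^5$. Also $48^k\le n$. By Cauchy--Schwarz,
\[
|U\psi(g_i)|\le\|\psi\|_2\Big(\sum_{|\alpha|\le k}\rho^{2|\alpha|}h_\alpha(g_i)^2\Big)^{1/2}\le3n^{-17/4}\cdot48^k\cdot n^{5/2}<1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:higher}
If $d\ge10^7L$ and $k=\lceil384\sqrt{L^3/d}\,\rceil$, then with high probability
\[
\ic(P)\ge\frac n{11L\binom{d+k}k}.
\]
\end{proposition}
\begin{proof}
Assume~\eqref{eq:norms}, and apply Lemma~\ref{lem:decomposition} with $T=[n]$ and $r=\ic(P)\le n$. For each~$i$, Lemma~\ref{lem:negative} gives
\[
\sum_ja_{ij}\,Ub_j(g_i)<-2\le-\sum_ja_{ij}(m_j+1/n).
\]
So $g_i$ belongs to one of the $r$ sets $\{Ub_j<-(m_j+1/n)\}$. By Lemma~\ref{lem:positive}, each has Gaussian measure at most $1/n$. By Lemma~\ref{lem:vc} for $\mu=\gamma$, with high probability each contains at most $2+10\binom{d+k}kL$ of the points~$g_i$.
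\end{proof}

\subsection{The intersection complexity of random polytopes}

We have now collected all the bounds that enter the main result.

\begin{theorem}\label{thm:main}
Let $P$ be the convex hull of $n$ independent uniform points on the unit sphere of~$\RR^d$, where $d=d(n)\ge2$. With high probability:
\begin{enumerate}
\item[(i)] $\ic(P)=n^{1/2+o(1)}$ if $d=o(\log n)$;
\item[(ii)] $\ic(P)\le n^{1-\Omega(1)}$ if $d=O(\log n)$, and $\ic(P)=n^{1-o(1)}$ if $d=\omega(\log n)$;
\item[(iii)] $\ic(P)=o(n)$ if $d=o(\log^2n)$, and $\ic(P)=\Omega(n/\log^7n)$ if $d\ge10^6\log^2n$;
\item[(iv)] $\ic(P)=(1-o(1))\,n$ if $d=\omega(\log^3n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (iv) follow from Propositions~\ref{prop:low} and~\ref{prop:first}, and the upper bounds in (ii) and (iii) from Theorem~\ref{thm:upper}.

For the remaining lower bounds we may assume that $d\le4\cdot10^6L^3$, since otherwise $\ic(P)\ge n/2$ by Proposition~\ref{prop:first}. Then (iii) follows from Proposition~\ref{prop:second}. For (ii), write $d=\lambda L$, where $\lambda\to\infty$ and $\lambda=O(L^2)$. In Proposition~\ref{prop:higher} we have $k=\lceil384L/\sqrt\lambda\,\rceil$ and $d/k\le\lambda^{3/2}$. Hence
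\[
\log\binom{d+k}k\le k\log\big(e(1+d/k)\big)=O\big((L/\sqrt\lambda+1)\log\lambda\big)=o(L).\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} does not give the exponent inside the critical window. It also locates the onset of linear complexity only between $\log^2n$ and $\log^3n$.

\begin{question}
If $d\sim\lambda\log n$ for a constant $\lambda$, does $\log\ic(P)/\log n$ converge, and to what? Is $\ic(P)=(1-o(1))n$ already for $d=\omega(\log^2n)$?
\end{question}

\section{Polytopes of maximal intersection complexity}

Proposition~\ref{prop:first} applies to all subsets of the vertices at once. This allows us to remove the remaining loss with an error-correcting code, at the price of a logarithmic factor in the dimension.

\begin{lemma}\label{lem:code}
Let $P\subset\RR^d$ be any polytope with vertices $x_1,\dots,x_n$ such that $\pr(\cS_T(P))\ge|T|/2$ for all $T\subseteq[n]$. Then there is a polytope $\widehat P$ of dimension $O(d\log n)$ with $n$ vertices and $\ic(\widehat P)=n$.
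\end{lemma}
\begin{proof}
Let $J=\lceil16L\rceil$. There are maps $c_1,\dots,c_J\colon[n]\to[4]$ such that any two distinct indices have the same image under at most $J/2$ of them. Indeed, by Hoeffding's inequality, random maps fail with probability at most $\binom n2e^{-J/8}<1$.

Define $\hat x_i\in(\RR^{d+1})^{[J]\times[4]}$ by letting its block $(l,a)$ be $(1,x_i)$ if $c_l(i)=a$, and zero otherwise. Let $\widehat P=\conv\{\hat x_1,\dots,\hat x_n\}$. Adding the four blocks with $l=1$ maps $\hat x_i$ to $(1,x_i)$, so $\widehat P$ has $n$ vertices. An affine function of $x_i$ is a linear function of $(1,x_i)$, and we can apply it to a single block. Therefore, if we take a vector in $\cS(P)$ and replace its entries outside a class $c_l^{-1}(a)$ by zeros, we obtain a vector in~$\cS(\widehat P)$.

Consider any family that generates $\cS(\widehat P)$. Let $I$ be the set of those $i$ for which some generator has support~$\{i\}$. Call a generator \emph{large} if its support has at least two elements, and let $r$ be the number of large generators. It suffices to show that $r+|I|\ge n$.

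A vector supported on $c_l^{-1}(a)$ can only use generators supported on that class. Among these, only the large ones can be nonzero on $T=c_l^{-1}(a)\setminus I$. Their restrictions generate $\cS_T(P)$, so there are at least $|T|/2$ of them. Summing over~$a$, we find that $c_l$ is constant on the supports of at least $(n-|I|)/2$ large generators. However, at most $J/2$ of the maps are constant on the support of any one large generator. Thus $J(n-|I|)/2\le rJ/2$.
\end{proof}

\begin{theorem}\label{thm:full}
For every $n\ge2$ there is a polytope $P$ of dimension $O(\log^4n)$ with $n$ vertices and $\ic(P)=n$.
\end{theorem}
\begin{proof}
For large $n$, apply Lemma~\ref{lem:code} to a polytope given by Proposition~\ref{prop:first} with $d=\lceil4\cdot10^6L^3\rceil$. For the finitely many other values of~$n$, take a simplex.
\end{proof}

\begin{question}
How small can the dimension of a polytope with $n$ vertices and intersection complexity $n$ be? Is $O(\log^2n)$ possible?
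\end{question}

\begin{thebibliography}{99}\small

\bibitem{Ball} K.~Ball. An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, pages 1--58. Cambridge University Press, 1997.

\bibitem{BL} L.~B. Beasley and T.~J. Laffey. Real rank versus nonnegative rank. \emph{Linear Algebra Appl.}, 431:2330--2335, 2009.

\bibitem{BBL} S.~Boucheron, O.~Bousquet, and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.}, 9:323--375, 2005.

\bibitem{CLRS} S.~O. Chan, J.~R. Lee, P.~Raghavendra, and D.~Steurer. Approximate constraint satisfaction requires large LP relaxations. \emph{J. ACM}, 63(4), 2016.

\bibitem{Fawzi} H.~Fawzi. On polyhedral approximations of the positive semidefinite cone. \emph{Math. Oper. Res.}, 46(4), 2021.

\bibitem{FKPT} S.~Fiorini, V.~Kaibel, K.~Pashkovich, and D.~O. Theis. Combinatorial bounds on nonnegative rank and extended formulations. \emph{Discrete Math.}, 313:67--83, 2013.

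\bibitem{FRT} S.~Fiorini, T.~Rothvo{\ss}, and H.~R. Tiwary. Extended formulations for polygons. \emph{Discrete Comput. Geom.}, 48:658--668, 2012.

\bibitem{GPT} J.~Gouveia, P.~A. Parrilo, and R.~R. Thomas. Lifts of convex sets and cone factorizations. \emph{Math. Oper. Res.}, 38:248--264, 2013.

\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KSZ} M.~Kwan, L.~Sauermann, and Y.~Zhao. Extension complexity of low-dimensional polytopes. \emph{Trans. Amer. Math. Soc.}, 375:4209--4250, 2022.

\bibitem{LRT} A.~E. Litvak, M.~Rudelson, and N.~Tomczak-Jaegermann. On approximation by projections of polytopes with few facets. \emph{Israel J. Math.}, 203, 2014. \texttt{arXiv:1209.6281}.

\bibitem{Padrol} A.~Padrol. Extension complexity of polytopes with few vertices or facets. \emph{SIAM J. Discrete Math.}, 30, 2016. \texttt{arXiv:1602.06894}.

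\bibitem{PP} A.~Padrol and J.~Pfeifle. Polygons as sections of higher-dimensional polytopes. \emph{Electron. J. Combin.}, 22(1), 2015. \texttt{arXiv:1404.2443}.

\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Expos\'e~5. \'Ecole Polytechnique, 1981.

\bibitem{Shitov1} Y.~Shitov. An upper bound for nonnegative rank. \emph{J. Combin. Theory Ser. A}, 122:126--132, 2014.

\bibitem{Shitov2} Y.~Shitov. Sublinear extensions of polygons. \texttt{arXiv:1412.0728}.

\bibitem{Yannakakis} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.}, 43:441--466, 1991.

\end{thebibliography}

\end{document}
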